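\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TC}{{\sf TC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\hd}{\mathrm{hd}_{\Q}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\gldim}{\mathrm{gl.dim}\,}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
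\newcommand{\ev}{\mathrm{even}}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[A Mapping Theorem without Disjointness]{A Mapping Theorem for Topological Complexity without Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the (higher) topological complexity of a space from below by means of $L^2$-homology. If a group $G$ has a locally indicable subgroup with non-zero $j$th $L^2$-Betti number, then $\TC(G)\geq 2j$, however that subgroup sits in $G$. This determines the topological complexity of the torsion-free subgroups of finite index in $\mathrm{Out}(F_m)$ and $\mathrm{Aut}(F_m)$. A rational counterpart shows that every coformal finite complex has a connective cover whose rational category is at most half the rational topological complexity of the complex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Farber's \emph{topological complexity} $\TC(X)$ counts the continuous rules needed to plan motions in a space $X$ \cite{Far}. It is the case $n=2$ of Rudyak's \emph{higher topological complexity} $\TC_n(X)$ \cite{Rud}. We prove lower bounds for these invariants, one integral and one rational, and start by describing them.

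The mapping theorems of Grant, Lupton and Oprea \cite{GLO} give $\cat(Y_1\times Y_2)\leq\TC(X)$ for suitable maps $Y_1,Y_2\to X$ that are injective on homotopy groups and whose images there meet trivially. For a group $G$, their result is that $\cd(A\times B)\leq \TC(G)$ whenever every conjugate of the subgroup $A$ meets the subgroup $B$ trivially \cite{GLO2}; see \cite{FO,JK} for extensions. The example $A=B=G=\Z^d$ shows that disjointness cannot just be omitted. Checking it, though, requires knowledge of the whole of $G$. The same is true of the bounds of Farber--Mescher \cite{FM} and Dranishnikov \cite{Dra}, which depend on the centralizers in $G$.

We show that no disjointness is needed if the subgroups are measured by their $L^2$-Betti numbers $b^{(2)}_j$. Recall that a group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$; we always take such groups to be countable. Write $\hd$ for rational homological dimension.

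\begin{introtheorem}\label{intro:groups}
Let $G$ be a group with subgroups isomorphic to $\Z^a\times A$ and to $B$, where $A$ and $B$ are locally indicable. If $b_i^{(2)}(A)\neq0$ and $b^{(2)}_j(B)\neq 0$, then for $n\geq2$ we have
$$a+i+j+(n-2)\,\hd(G)\leq \TC_n(G).$$
\end{introtheorem}

The two subgroups may coincide, and $A$ may be trivial (with $i=0$). For instance, any group that contains a product of $j$ non-abelian free groups has $\TC(G)\geq 2j$. Our actual result (Theorem~\ref{thm:integral}) applies to spaces that need not be aspherical. In the top degree the bound is exact (Corollaries~\ref{cor:top} and~\ref{cor:out}).

\begin{introcorollary}
Suppose $\cd(G)=d<\infty$. If $G$ has a locally indicable subgroup $B$ with $b^{(2)}_d(B)\neq0$, then $\TC_n(G)=nd$ for all $n\geq2$.
\end{introcorollary}

\begin{introcorollary}
Let $m\geq3$. A torsion-free subgroup of finite index in $\mathrm{Out}(F_m)$ has $\TC_n=n(2m-3)$. One in $\mathrm{Aut}(F_m)$ has $\TC_n=n(2m-2)$.
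\end{introcorollary}

We next turn to simply connected spaces. The F\'elix--Halperin mapping theorem says that $\cat(Z_\Q)\leq\cat(X_\Q)$ whenever $Z\to X$ is injective on rational homotopy groups. The same statement for $\TC$ is false, even for the $N$-connective covers $X^{[N]}\to X$ (Example~\ref{ex:small}). For a coformal finite complex $Z$, it becomes true once $Z$ is replaced by a highly connected cover (Theorem~\ref{thm:covers}).

\begin{introtheorem}\label{intro:rational}
Let $Z$ be a simply connected, coformal finite complex, and let $Z\to X$ be a map to a simply connected space that is injective on rational homotopy groups. For all large $N$ and all $n\geq2$ we have
$$\TC_n(Z^{[N]}_\Q)=n\,\cat(Z^{[N]}_\Q)\leq 2\,\cat(Z^{[N]}_\Q)+(n-2)\,\cat(Z_\Q)\leq\TC_n(X_\Q).$$
\end{introtheorem}

For $Z=X$, the last inequality is the conclusion of \cite[Th.2]{GLO} with $Y_1=Y_2=X^{[N]}$, although the two images now coincide.

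Motivated by the Avramov--F\'elix conjecture, \cite[Question 5.2]{GLO} asks when a hyperbolic finite complex has a connective cover of smaller rational category, or one that is a rational co-H-space. It is shown there that the category drops by at least one if $\TC_n(X_\Q)$ takes its least possible value, and that there is a co-H cover if $\TC(X_\Q)=2$. For coformal complexes we can say much more (Corollary~\ref{cor:AF}).

\begin{introcorollary}
A simply connected, coformal finite complex $X$ has a connective cover of rational category at most $\frac12\TC(X_\Q)$. In particular, the category drops on some cover unless $\TC(X_\Q)$ takes its greatest possible value $2\,\cat(X_\Q)$.
\end{introcorollary}

We do not know whether coformality can be removed, and we do not settle the Avramov--F\'elix conjecture itself.

Both theorems rest on one mechanism. The group algebra, or the loop space homology, embeds in a skew field $D$. The module $D\otimes D$ can have homology in high degrees over the product of two copies of the group, but it is flat over the diagonal. This flatness does the work previously done by disjointness. The skew fields come from Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL} for groups, and from Cohn \cite{Co} for Lie algebras. The induction in Section~\ref{sec:integral} is the method of Hughes \cite{Hu}, as developed by Dicks, Herbera and S\'anchez \cite{DHS}. Other flat modules built from $D$ appear in work of Jaikin-Zapirain and Linton \cite{JLi}. Proposition~\ref{prop:top} is a Lie algebra analogue of the dimension drop theorems of Fisher \cite{Fi} and Fisher--Klinge \cite{FK}, and our series expansions in Section~\ref{sec:rational} are in the spirit of the Novikov rings used there.

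Section~\ref{sec:integral} contains the integral results. Section~\ref{sec:rational} proves the rational lower bound, and Section~\ref{sec:covers} applies it to connective covers.

We close the introduction by fixing notation. We define $\TC_n(X)$ as the sectional category of the fibration $P_n\colon PX\to X^n$ that evaluates a path at $n$ points. Both $\TC_n$ and $\cat$ are normalized to vanish on a point, so that $\TC_n(X)\leq\cat(X^n)\leq n\,\cat(X)$. We put $\TC_n(G)=\TC_n(K(G,1))$. Spaces are connected CW complexes. Unadorned tensor products are over $\Q$, and a group or Lie algebra acts diagonally on a tensor product of its modules. Our reference for rational homotopy theory is \cite{FHT}.

\section{An $L^2$ lower bound on (higher) topological complexity}\label{sec:integral}

For a locally indicable group $G$, let $D_G$ be the division closure of $\Q G$ in the algebra of operators affiliated to the group von Neumann algebra. By \cite{JL} it is a skew field, and $b_j^{(2)}(G)$ is the dimension of $H_j(G;D_G)$ over it. An inclusion $H\leq G$ induces $D_H\subseteq D_G$. The map $g\mapsto g^{-1}$ extends to an anti-automorphism of $D_G$, so we may pass freely between its left and right module structures. We use two more standard facts (see \cite{Gr,JL}).
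\begin{itemize}
\item[(D1)] For $H\leq G$, multiplication $D_H\otimes_{\Q H}\Q G\to D_G$ is injective.
\item[(D2)] Let $\phi\colon G\to\Z$ be onto, with kernel $K$, and let $\phi(t)=1$. Then $D_G$ is the two-sided Ore field of fractions of the skew Laurent ring $R=D_K\otimes_{\Q K}\Q G=\bigoplus_i D_Kt^i$.
\end{itemize}
In the situation of (D2), $D_G$ embeds in the series ring $D_K((t))$. We call the summands of the series of an element its \emph{components}.

We need a measure of complexity for elements of $D_G$. The following is a version of the one in \cite{DHS}, and we give the short proof of the property we need. Define terms and expressions over $G$ by simultaneous recursion. A \emph{term} is a formal product
$$\tau=\lambda E_1^{-1}\cdots E_p^{-1}g\qquad(p\geq0,\ \lambda\in\Q,\ g\in G),$$
where each $E_i$ is a reduced expression with non-zero value in $D_G$. An \emph{expression} $E$ is a non-empty finite formal sum of terms. It is \emph{reduced} if one of these terms has $g=1$. Let $\langle E\rangle$ be the subgroup generated by the group elements that occur in $E$, at any depth. With $\oplus$ the natural sum of ordinals, define complexities
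$$|\tau|=\omega^{|E_1|}\oplus\cdots\oplus\omega^{|E_p|},\qquad |E|=\bigoplus_{\tau\text{ a term of }E}\omega^{|\tau|}.$$
Recall that a finite natural sum of ordinals less than $\omega^\alpha$ is less than $\omega^\alpha$.

Conjugation and right multiplication by elements of $G$ preserve complexity. Hence the product of terms $\tau$ and $\tau'$ can be written as a term of complexity $|\tau|\oplus|\tau'|$. The inverse of an expression $E$ with non-zero value can be written as a term of complexity $\omega^{|E|}$. So every element of $D_G$ is the value of an expression.

\begin{lemma}\label{lem:complexity}
In the situation of \emph{(D2)}, each non-zero component of an expression $E$ has the form $E_it^i$, where $E_i$ is an expression over $K$ and $|E_i|\leq|E|$. If $E$ is reduced and $\langle E\rangle\not\subseteq K$, then $|E_i|<|E|$.
\end{lemma}

\begin{proof}
Call a term \emph{homogeneous} if the expressions inverted in it are over $K$. Its value then lies in a single $D_Kt^i$, and products of homogeneous terms are homogeneous. We use induction on the construction of $E$.

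Let $F$ be inverted in a term of $E$, with $\langle F\rangle\not\subseteq K$. By induction its components $F_it^i$ have $|F_i|<|F|$. Let $F_lt^l$ be the lowest non-zero one. By the geometric series, each component of $F^{-1}$ is a finite sum of products whose factors are $\pm(F_lt^l)^{-1}$ or terms of the $F_it^i$. These factors are homogeneous terms of complexity less than $\omega^{|F|}$, and therefore so are their products.

Thus, if a term $\tau$ of $E$ is not homogeneous, each of its components is a finite sum of homogeneous terms of complexity less than $|\tau|$. Such a sum has complexity less than $\omega^{|\tau|}$. Adding over $\tau$ gives $|E_i|\leq|E|$, with equality only if all terms of $E$ are homogeneous of degree $i$. For reduced $E$ this forces $i=0$ and $\langle E\rangle\subseteq K$.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $\rho\colon G\to \bar G$ be a homomorphism of locally indicable groups with abelian kernel. For every left $\Q G$-module $V$ and left $D_{\bar G}$-module $W$, we have
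$$\Tor_s^{\Q G}(D_G,V\otimes W)=0\qquad\text{for } s>0.$$
\end{proposition}

\begin{proof}
For a finite family $S$ of expressions, let $S\Q G\subseteq D_G$ be the right submodule generated by their values. It suffices to show that each map
$$\theta_S\colon\Tor_s^{\Q G}(S\Q G,V\otimes W)\to\Tor_s^{\Q G}(D_G,V\otimes W)$$
is zero. We use induction on $\|S\|=\bigoplus_{E\in S}\omega^{|E|}$, for all $\rho$, $V$ and $W$ at once.

After right multiplication by group elements, we may suppose each $E\in S$ reduced. Let $H$ be generated by the subgroups $\langle E\rangle$. By (D1) we have $S\Q G=S\Q H\otimes_{\Q H}\Q G$, so $\theta_S$ factors through the corresponding map for $H$. Also, $W$ is free over $D_{\rho(H)}$. Thus we may assume $G=H$, $\bar G=\rho(G)$ and $W=D_{\bar G}$.

If $\bar G$ is trivial, then $G$ is abelian and $D_G$ is flat over $\Q G$. Otherwise choose an epimorphism $\bar\phi\colon\bar G\to\Z$ and put $\phi=\bar\phi\rho$. Let $K,R$ and $\bar K,\bar R$ be as in (D2). The bar complex
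$$C_s=R\otimes(\Q G)^{\otimes s}\otimes V\otimes \bar R$$
computes $\Tor^{\Q G}(R,V\otimes\bar R)$. It is a complex of $R$--$\bar R$-bimodules. It is graded by $\phi$ and $\bar\phi$, with $V$ in degree zero, and its differential preserves this grading. Let $\widehat C$ consist of the series $\sum_{i\geq i_0}c_i$ with $c_i\in C$ of degree $i$. This is a bimodule over the two series rings, so there is a chain map of bimodules
$$C'=D_G\otimes_RC\otimes_{\bar R}D_{\bar G}\longrightarrow\widehat C.$$
The complex $C'$ computes the target of $\theta_S$.

Let $\xi\in C'_s$ be a cycle whose left-hand entries lie in $S\Q G$. We must show that it bounds. Clearing denominators on the right, we may suppose that its right-hand entries lie in $\bar R$. Let $\sum\xi_i$ be its image in $\widehat C$. Each $\xi_i$ is a cycle of $C$ that involves only finitely many components of members of $S$. By Lemma~\ref{lem:complexity}, its left-hand entries therefore lie in $S_i\Q G$, for a finite family $S_i$ of expressions over $K$. Here $S_i$ is obtained by keeping those $E\in S$ that are over $K$, and replacing each of the others by finitely many expressions of smaller complexity. At least one is replaced, because $G=H$. Hence $\|S_i\|<\|S\|$.

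The inclusion $S_i\Q G\subseteq R$ is induced from $S_i\Q K\subseteq D_K$. So the class of $\xi_i$ lies in the image of
$$\Tor_s^{\Q K}(S_i\Q K,V\otimes\bar R)\to\Tor_s^{\Q K}(D_K,V\otimes \bar R)=H_s(C).$$
This map is zero by the induction hypothesis, applied to $K\to\bar K$ and the $D_{\bar K}$-module $\bar R$. Thus every $\xi_i$ bounds in $C$, and $\xi$ bounds in $\widehat C$.

Finally, choose $0\neq u\in R$ with $u\xi\in C$. Then $u\xi$ bounds in $\widehat C$. It has only finitely many non-zero graded pieces, so it bounds in $C$. Hence $\xi$ bounds in $C'$.
\end{proof}

Let $Y$ be a space with fundamental group $\pi$, and let $M$ be a $\Q\pi$-module. Call a class in $H_j(Y;M)$ \emph{essential} if its image in $H_j(\pi;M)$ is non-zero. Let $\varepsilon(Y)$ be the supremum of the degrees of essential classes, over all $M$. We say that $Y$ is \emph{$L^2$-essential in degree $j$} if $\pi$ is locally indicable and $H_j(Y;D_\pi)$ contains an essential class. Write $T^a$ for the $a$-torus.

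\begin{theorem}\label{thm:integral}
Let $f_1\colon T^a\times Y_1\to X$ and $f_2\colon Y_2\to X$ be injective on fundamental groups. Suppose that $Y_1$ and $Y_2$ are $L^2$-essential in degrees $i$ and $j$, respectively. Then for $n\geq2$ we have
$$a+i+j+(n-2)\,\varepsilon(X)\leq\TC_n(X).$$
\end{theorem}

\begin{proof}
Let $G$, $A$ and $B$ be the fundamental groups of $X$, $Y_1$ and $Y_2$, and take an essential class in $H_e(X;M)$. Put $Y=(T^a\times Y_1)\times Y_2\times X^{n-2}$. The map $f=f_1\times f_2\times1\colon Y\to X^n$ identifies $\Gamma=\pi_1(Y)$ with a subgroup of $G^n$. Let $\Gamma$ act factor by factor on
$$\M=D_A\otimes D_B\otimes M^{\otimes(n-2)},$$
with $\Z^a$ acting trivially. By the K\"unneth theorem, $H_d(Y;\M)$ has an essential class in degree $d=a+i+j+(n-2)e$.

Suppose $\TC_n(X)=m$. The fibration $P_n$ factors through the covering of $X^n$ with fibre $G^n/\Delta(G)$. So the pullback of this covering along $f$ has sections over $m+1$ open sets that cover $Y$. A partition of unity turns these into a $\Gamma$-map from the universal cover of $Y$ to the join $J$ of $m+1$ copies of $G^n/\Delta(G)$. The classifying map $Y\to B\Gamma$ then factors through $E\Gamma\times_\Gamma J$, and so $H_d^\Gamma(J;\M)\neq0$.

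Let $C\leq\Gamma$ be the stabilizer of a simplex of $J$. It fixes each vertex of the simplex, so it lies in a conjugate of $\Delta(G)$, and each projection $G^n\to G$ is injective on it. The second projection embeds $C$ in $B$, and makes $D_B$ a sum of copies of $D_C$. The first gives a homomorphism $C\to A$ with abelian kernel. Proposition~\ref{prop:flat}, with $W=D_A$ and $V=M^{\otimes(n-2)}$, now shows that $H_s(C;\M)=0$ for $s>0$.

The spectral sequence of the skeletal filtration of $J$ \cite[VII.7]{Br} is therefore concentrated in one row. Hence $H^\Gamma_*(J;\M)$ vanishes above $\dim J=m$, and $d\leq m$.
\end{proof}

The space $K(\pi,1)$ has $\varepsilon=\hd(\pi)$. For locally indicable $\pi$, it is $L^2$-essential in degree $j$ exactly when $b^{(2)}_j(\pi)\neq0$. So Theorem~\ref{intro:groups} is the aspherical case of Theorem~\ref{thm:integral}.

\begin{corollary}\label{cor:top}
Suppose $\cd(G)=d<\infty$. If $G$ has a locally indicable subgroup $B$ with $b_d^{(2)}(B)\neq0$, then $\TC_n(G)=nd$ for $n\geq2$. In particular, this holds if $G$ is virtually locally indicable and $b^{(2)}_d(G)\neq0$.
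\end{corollary}

\begin{proof}
We have $\hd(G)\geq\hd(B)\geq d$, so Theorem~\ref{intro:groups} with $a=0$ and $A=B$ gives $nd\leq\TC_n(G)$. On the other hand, $\TC_n(G)\leq\cat(K(G^n,1))=\cd(G^n)\leq nd$. For the last assertion, passing to a subgroup of finite index multiplies $L^2$-Betti numbers by the index.
\end{proof}

\begin{corollary}\label{cor:out}
Let $m\geq3$. Let $G$ be a torsion-free subgroup of finite index in $\mathrm{Aut}(F_m)$, in $\mathrm{Out}(F_m)$, or in the kernel of $\mathrm{Out}(F_m)\to\mathrm{GL}_m(\Z)$. Then $\TC_n(G)$ equals $n(2m-2)$, $n(2m-3)$ or $n(2m-4)$, respectively.
\end{corollary}

\begin{proof}
The three groups have virtual cohomological dimension $d=2m-2$, $2m-3$ and $2m-4$, and each contains a poly-free subgroup $P$ with $b_d^{(2)}(P)\neq0$. See Gaboriau and No\^us \cite[Sections 1.1, 3 and 4]{GN} for these facts. Poly-free groups are locally indicable, so Corollary~\ref{cor:top} applies with $B=P\cap G$.
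\end{proof}

\section{Rational Lower Bounds}\label{sec:rational}

From now on spaces are simply connected, and $L_X=\pi_*(\Omega X)\otimes\Q$. A space $Z$ of finite type is \emph{coformal} if its minimal model is the cochain algebra of $L_Z$. In that case the differential algebra $C_*(\Omega Z;\Q)$ is quasi-isomorphic to $UL_Z$, we have $H_*(Z;\Q)\cong H_*(L_Z;\Q)$, and $\cat(Z_\Q)=\gldim UL_Z$ \cite{FHT}. This global dimension is the largest $s$ with $H_s(L_Z;\Q)\neq0$. The cover $Z^{[N]}$ is again coformal, with Lie algebra $(L_Z)_{\geq N}$.

All algebra below is graded. Elements are homogeneous, completions are taken in each degree, and a \emph{skew field} is a ring whose non-zero homogeneous elements are invertible.

We use microlocalization in the following form \cite{AVV}. Let $\Lambda$ be a ring with an increasing, exhaustive, separated $\Z$-filtration. Let $\Sigma$ be an Ore set of homogeneous non-zero-divisors in $\gr\Lambda$. Then $\Lambda$ embeds in a complete filtered ring whose associated graded ring is $\Sigma^{-1}\gr\Lambda$, functorially in the pair $(\Lambda,\Sigma)$. In a complete filtered ring, an element with invertible symbol is a unit.

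We first construct Cohn's skew field, allowing for elements of odd degree. Let $\fa$ be a positively graded Lie algebra of finite type. Filter $U\fa$ by giving weight $1$ to the odd elements of $\fa$ and weight $2$ to the even ones. Then $\gr U\fa$ is the enveloping algebra of the Lie algebra in which only the brackets of two odd elements are kept. The non-zero homogeneous polynomials in the even elements of degree less than $k$ are central non-zero-divisors in it. Let $A_k(\fa)$ be the microlocalization at these. We have inclusions $A_k(\fa)\subseteq A_{k+1}(\fa)$ and homomorphisms
$$\pi_k\colon A_k(\fa)\to \bar A_k(\fa):=A_k(\fa/\fa_{\geq k})\supseteq U(\fa/\fa_{\geq k}).$$
For a subalgebra $\fb$, the Poincar\'e--Birkhoff--Witt (PBW) theorem, applied to symbols, shows that $A_k(\fb)\otimes_{U\fb}U\fa\to A_k(\fa)$ is injective. If $\fb$ is an ideal, bracketing with $\fa$ preserves $A_k(\fb)$, so the image is a subring.

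Now suppose $\gldim U\fa<\infty$. No odd $x\neq0$ has $[x,x]=0$, even after extending scalars, since it would span a subalgebra of infinite global dimension. By the theorem of Aubry and Lemaire \cite{AL}, the enveloping algebra of a Lie algebra with this property is a domain. This applies to $\gr U\fa$. Each non-zero symbol is integral over a polynomial ring on finitely many even elements, and so divides a non-zero polynomial in them. Hence $\bigcup_kA_k(\fa)$ is a skew field. We let $D(\fa)$ be the skew subfield generated by $U\fa$. The statements above about subalgebras and ideals hold with $D$ in place of $A_k$. The antipode extends to $D(\fa)$, so we may again exchange left and right.

\begin{proposition}\label{prop:Lieflat}
Suppose $\gldim U\fa<\infty$, and put $D=D(\fa)$. For every $\fa$-module $V$ we have $H_s(\fa;D\otimes V\otimes D)=0$ for $s>0$.
\end{proposition}

\begin{proof}
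We use the following remark three times. If a ring is free of finite rank, on both sides, over a noetherian subdomain $\Lambda$, then the non-zero elements of $\Lambda$ form an Ore set of non-zero-divisors in it, and the localization is artinian. Indeed, multiplication by such an element is injective, so its cokernel has rank zero.

\emph{Step 1: a second filtration.} Fix $k$, and put $\fn=\fa_{\geq k}$ and $\fq=\fa/\fn$. Inside $D$, consider the rings
$$R_0=D(\fn)\,U(\fn+\fa_{\ev})\ \subseteq\ R=D(\fn)\,U\fa.$$
By PBW, $R_0$ is a noetherian domain and $R$ is free of finite rank over it on both sides. Inverting the non-zero elements of $R_0$ turns $R$ into an artinian domain, which must be $D$.

Filter $R$ by giving weight $0$ to $D(\fn)$, and weight $i$ to $\fa_i$ for $i<k$. Then
$$\gr U\fa=U\fq\otimes U\fn\ \subseteq\ \gr R=U\fq\otimes D(\fn).$$
Let $O_k$ be the microlocalization of $U\fa$ at the non-zero elements of $U\fq_\ev$. Let $\widehat R$ be that of $R$ at the set $\Sigma$ of non-zero homogeneous elements of $U\fq_\ev\otimes D(\fn)$. Then $O_k\subseteq\widehat R$. Also $D\subseteq\widehat R$, because the non-zero elements of $R_0$ have their symbols in $\Sigma$. We have $\gr O_k=K\otimes U\fn$, where $K$ is the artinian ring obtained from $U\fq$ by inverting the non-zero elements of $U\fq_\ev$.

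\emph{Step 2: each element of $D$ lies in $O_k$ for all large $k$.} The projection $U\fa\to U\fq$ extends to $O_k\to K$. An element of degree $i$ in $O_k$ has weight at most $i$, and its image in $K$ is its symbol in weight $i$. So it is a unit if its image is a unit. Note also that $K\subseteq\bar A_k(\fa)$.

Let $D'$ consist of those $d\in D$ such that, for all large $k$, the element $d$ lies in both $O_k$ and $A_k(\fa)$ and its image in $K$ is $\pi_k(d)$. This is a subring containing $U\fa$. Let $0\neq d\in D'$. For large $k$ we have $d^{-1}\in A_k(\fa)$, so $\pi_k(d)$ is a unit of $\bar A_k(\fa)$. It is then a non-zero-divisor of $K$, and hence a unit of $K$. Thus $d$ is a unit of $O_k$ and $d^{-1}\in D'$. It follows that $D'=D$.

\emph{Step 3: the graded complexes.} For a ring $\Lambda\supseteq U\fa$, let $C(\Lambda)$ be the Chevalley--Eilenberg complex $C_*(\fa;\Lambda\otimes V\otimes\Lambda)$. Here $\fa$ acts on the inner sides of the two copies of $\Lambda$, and the outer sides make $C(\Lambda)$ a complex of $\Lambda$-bimodules. For $\Lambda=O_k$, $R$ or $\widehat R$, filter it by total weight, with $V$ in weight $0$. Then
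\begin{align*}
\gr C(O_k)&=C_*(\fq;K\otimes K)\otimes C_*(\fn;U\fn\otimes V\otimes U\fn),\\
\gr C(R)&=C_*(\fq;U\fq\otimes U\fq)\otimes C_*(\fn;D(\fn)\otimes V\otimes D(\fn)).
\end{align*}
Since $K$ is flat over $U\fq$, the first has no homology in positive degrees. Therefore:
\begin{itemize}
\item[(a)] a cycle in $C_s(O_k)$, $s>0$, is homologous to cycles of arbitrarily low weight.
\end{itemize}
The homology of the second is $U\fq\otimes P$, where $P=H_*(\fn;D(\fn)\otimes V\otimes D(\fn))$. This is free over $\gr R$ on either side. Localization is exact, so $\gr C(\widehat R)$ has homology $\Sigma^{-1}(U\fq\otimes P)\Sigma^{-1}$, and:
\begin{itemize}
\item[(b)] the map $H(\gr C(R))\to H(\gr C(\widehat R))$ is injective.
\end{itemize}
The classes in $P$ are represented by actual cycles of weight $0$ in $C(R)$, and they generate $H(\gr C(\widehat R))$ as a bimodule. Boundaries of $\gr C(\widehat R)$ lift to boundaries. Hence:
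\begin{itemize}
\item[(c)] every homogeneous cycle of $\gr C(\widehat R)$ is the symbol of a cycle of $C(\widehat R)$.
\end{itemize}

\emph{Step 4: conclusion.} Let $\xi\in C_s(D)$ be a cycle, with $s>0$. By Step 2 we may choose $k$ so that $\xi\in C(O_k)$. Choose non-zero $u,v\in R_0$ with $u\xi v\in C(R)$. It suffices to show that $u\xi v$ bounds in $C(R)$.

Suppose it does not. Weights in $C(R)$ are non-negative, so there is a homologous cycle $\eta\in C(R)$ of least weight $p$. Its symbol does not bound in $\gr C(R)$, nor, by (b), in $\gr C(\widehat R)$. But applying (a) to $\xi$ gives $\eta=\eta'+\partial\zeta$ in $C(\widehat R)$, with $\eta'$ of weight less than $p$. If $\zeta$ has weight greater than $p$, its symbol is a cycle, and by (c) we can lower its weight without changing $\partial\zeta$. So we may take $\zeta$ of weight at most $p$. Then the symbol of $\eta$ bounds, a contradiction.
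\end{proof}

\begin{theorem}\label{thm:rational}
Let $Z$ be coformal, with $\cat(Z_\Q)<\infty$, and let $Z\to X$ be injective on rational homotopy groups. Let $Y$ be $Z$ or one of its connective covers. If $H_j(L_Y;D(L_Y))\neq0$, then for $n\geq2$ we have
$$2j+(n-2)\,\cat(Z_\Q)\leq\TC_n(X_\Q).$$
\end{theorem}

\begin{proof}
We may take all spaces to be rational. The space $B=Y\times Y\times Z^{n-2}$ is coformal, with Lie algebra $\fp=L_Y\times L_Y\times L_Z^{n-2}\subseteq L_X^n$. Put $U=U\fp$. Let $\M=D(L_Y)\otimes D(L_Y)$, on which $\fp$ acts through its first two factors. By the K\"unneth theorem, $H_d(\fp;\M)\neq0$ for $d=2j+(n-2)\,\cat(Z)$.

Pull $P_n$ back to $B$. The fibre is $F=(\Omega X)^{n-1}$, and under the holonomy action $H_*(F)$ is the $L_X^n$-module induced from the trivial module of the diagonal $\Delta L_X$ (see \cite[Prop.2.1]{GLO}). Filter it by the $\fp$-submodules generated by products of at most $p$ elements of $L_X^n$, for $p\geq0$. By PBW, the quotients are induced from the modules $\mathrm{Sym}^p\big(L_X^n/(\fp+\Delta L_X)\big)$ over $\fp\cap\Delta L_X=\Delta L_Y$. Shapiro's lemma and Proposition~\ref{prop:Lieflat} give
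\begin{equation}\label{eq:vanish}
H_s(\fp;\M\otimes H_*(F)\otimes V)=0\qquad\text{for $s>0$ and every $\fp$-module $V$.}
\end{equation}

For any fibration over $B$, the chains on the fibre form a differential module over $C_*(\Omega B)$. By coformality, we may regard them as an object of the derived category of differential $U$-modules. Suppose $\TC_n(X)=m$, and let $J$ be the object given by the fibrewise join of $m+1$ copies of our fibration. That join has a section, so $\Q$ is a retract of $J$. The skeleta of the $m$-simplex filter $J$ with $m+1$ layers. Each layer is a sum of suspensions of $C_*(F^p)$, for some $p\geq1$.

Let $I$ be the augmentation ideal of $U$. For a differential module $C$, write $\mathbb H(C)=\Tor^U(\M,C)$. The exact sequence $0\to I\otimes C\to U\otimes C\to C\to0$ gives a natural map
$$\delta\colon\mathbb H(C)\to\mathbb H(I\otimes C).$$
Suppose that $H_s(\fp;\M\otimes H(C))=0$ for $s>0$. The Eilenberg--Moore spectral sequence then gives $\mathbb H(C)=\M\otimes_UH(C)$. So $\mathbb H(U\otimes C)\to\mathbb H(C)$ is onto, and $\delta=0$. By \eqref{eq:vanish}, this applies to every layer of $J$, and to its tensor product with any tensor power of $I$.

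Thus each application of $\delta$ pushes a class one stage down the filtration of $J$. Hence $\delta^{m+1}$ vanishes on $\mathbb H(J)$, and so on its retract $\mathbb H(\Q)=H_*(\fp;\M)$. But by dimension shifting, $\delta^{m+1}$ is injective on $H_s(\fp;\M)$ for $s>m$. Therefore $d\leq m$.
\end{proof}

\section{Consequences for Connective Covers}\label{sec:covers}

The rational categories of the covers $Z^{[N]}$ do not increase with $N$, so they are eventually constant. For a coformal finite complex, we show that Theorem~\ref{thm:rational} applies with $j$ equal to this eventual value. This is the only place where finiteness is used.

\begin{proposition}\label{prop:top}
Let $\fg$ be a positively graded Lie algebra with $H_*(\fg;\Q)$ finite dimensional. Choose $l$ so that $r=\gldim U\fg_{\geq k}$ is independent of $k\geq l$, and put $\fh=\fg_{\geq l}$. Then $H_r(\fh;D(\fh))\neq0$.
\end{proposition}

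\begin{proof}
If $r=0$ then $\fh=0$ and the claim is clear, so suppose $r>0$. The functor $H_r(\fh;-)$ is left exact. For all $k\geq l$ we therefore have
\begin{equation}\label{eq:nonzero}
H_r(\fh;\bar A_k(\fh))\supseteq H_r\big(\fh;U(\fh/\fg_{\geq k})\big)=H_r(\fg_{\geq k};\Q)\neq0.
\end{equation}
We suppose that $H_r(\fh;D(\fh))=0$, and contradict \eqref{eq:nonzero} by specializing a finite certificate of this vanishing.

Put $\fg'=\fh+\fg_\ev$, and choose even elements $x_1,\dots,x_p$ that form a basis of $\fg'/\fh$. Since $U\fg$ is free of finite rank over $U\fg'$, the module $\Q$ has a resolution by free $U\fg'$-modules of finite rank. Write its differentials as matrices $\partial_s$ acting on rows. For $\Lambda=D(\fh)$, $A_k(\fh)$ or $\bar A_k(\fh)$, put $\Lambda[x]=\Lambda\otimes_{U\fh}U\fg'$. This is a subring of $D(\fg)$, $A_k(\fg)$ or $\bar A_k(\fg)$, respectively. The ordered monomials in the $x_i$ form a $\Lambda$-basis, and the $x_i$ commute with each other and with $\Lambda$ up to shorter monomials. The matrices $\partial_s$, read over $\Lambda[x]$, compute $H_*(\fh;\Lambda)$.

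Order monomials first by length and then lexicographically. Over $D(\fh)[x]$, the row module of $\partial_r$ has a finite Gr\"obner basis with leading coefficients $1$. Let $g$ be the matrix with these rows. Let $\sigma$ be the matrix of relations given by reducing the S-pairs of these rows to zero. There are matrices $\alpha$, $\beta$, $\gamma$, $\gamma'$ with
$$g=\alpha\partial_r,\qquad\partial_r=\beta g,\qquad\sigma g=0,\qquad\sigma\alpha=\gamma\partial_{r+1},\qquad1-\beta\alpha=\gamma'\partial_{r+1}.$$
The last two exist by our supposition, because the rows of $\sigma\alpha$ and $1-\beta\alpha$ are cycles.

For large $k$, all these matrices have entries in $A_k(\fh)[x]$. Apply $\pi_k$. The identities persist, the rows of $g$ keep their monic leading terms, and $\sigma$ still reduces their S-pairs to zero. So the rows of $\sigma$ generate all relations among the rows of $g$ over $\bar A_k(\fh)[x]$. This is Schreyer's theorem. Its proof, by induction on the largest monomial in a relation, works over any coefficient ring when the leading coefficients are $1$.

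Now let $v$ be a row over $\bar A_k(\fh)[x]$ with $v\partial_r=0$. Then $v\beta g=0$, so $v\beta=w\sigma$ for some $w$, and
$$v=v(1-\beta\alpha)+w\sigma\alpha=(v\gamma'+w\gamma)\partial_{r+1}.$$
Thus $H_r(\fh;\bar A_k(\fh))=0$, contrary to \eqref{eq:nonzero}.
\end{proof}

\begin{theorem}\label{thm:covers}
Let $Z$ be a coformal finite complex, and let $Z\to X$ be injective on rational homotopy groups. Choose $N$ so that $r=\cat(Z^{[N]}_\Q)$ is as small as possible. Then for $n\geq2$ we have
$$\TC_n(Z^{[N]}_\Q)=nr\leq 2r+(n-2)\,\cat(Z_\Q)\leq\TC_n(X_\Q).$$
\end{theorem}

\begin{proof}
Put $Y=Z^{[N]}$. Proposition~\ref{prop:top} gives $H_r(L_Y;D(L_Y))\neq0$, so the last inequality is Theorem~\ref{thm:rational}. The same theorem, applied to the identity map of $Y$, gives $nr\leq\TC_n(Y_\Q)$, and the reverse inequality always holds. The middle inequality follows from $r\leq\cat(Z_\Q)$.
\end{proof}

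\begin{example}\label{ex:small}
The restriction on $N$ is needed. The space $X=(S^5\times S^5)\vee S^3$ is coformal and formal. Its zero-divisor cup-length is $3$, so $\TC(X_\Q)=3$ by \cite{LM}. The cover $X^{[3]}$ is rationally the fibre of $X\to S^3$, and its reduced cohomology is $\widetilde H^*(S^5\times S^5)\otimes\Q[u]$ with $|u|=2$. Let $a,b$ be the generators in degree $5$. The product of the zero-divisors of $a$, $b$, $au$ and $bu$ has component $\pm ab\otimes abu^2\neq0$ in bidegree $(10,14)$. Hence $\TC(X^{[3]}_\Q)\geq4>\TC(X_\Q)$.
\end{example}

Recall that the Avramov--F\'elix conjecture predicts a free Lie algebra on two generators in $L_X$, for every hyperbolic finite complex $X$.

\begin{corollary}\label{cor:AF}
Let $X$ be a coformal finite complex, and let $N$ be large.
\begin{itemize}
\item[(1)] We have $\cat(X^{[N]}_\Q)\leq\frac12\TC(X_\Q)$.
\item[(2)] If $\TC_n(X_\Q)<n\,\cat(X_\Q)$ for some $n\geq2$, then $\cat(X^{[N]}_\Q)<\cat(X_\Q)$.
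\item[(3)] If $X$ is hyperbolic and $\TC(X_\Q)\leq3$, then $X^{[N]}$ is rationally a wedge of infinitely many spheres. In particular, $X$ satisfies the Avramov--F\'elix conjecture.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Theorem~\ref{thm:covers} with $Z=X$. In (3), the cover has rational category at most $1$, so it is rationally a wedge of spheres and $(L_X)_{\geq N}$ is free. This Lie algebra is infinite dimensional. Increasing $N$ replaces it by a proper ideal of finite codimension, which is free of infinite rank.
\end{proof}

The constants here are best possible. A product of $r$ copies of $S^3\vee S^3$ has rational topological complexity $2r$, and all its connective covers have rational category $r$.

Theorem~\ref{thm:covers} also determines ordinary topological complexity in some cases where cup products do not.

\begin{example}
Let $X$ be obtained from a wedge of $d\geq2$ spheres by attaching $e\geq d$ cells along rationally decomposable classes that form an inert set in the sense of \cite{HL}. Then $X$ is coformal, and $\Q$ has a free $UL_X$-resolution with ranks $1$, $d$ and $e$. Put $\fq=L_X/(L_X)_{\geq N}$, with $N$ so large that $\fq_\ev\neq0$. The homology of $(L_X)_{\geq N}$ is that of a complex
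$$(U\fq)^e\to(U\fq)^d\to U\fq.$$
Over $U\fq_\ev$, its $H_0=\Q$ has rank zero and its Euler characteristic is positive. So $H_2\neq0$, and every connective cover of $X$ has rational category $2$. By Theorem~\ref{thm:covers} and \cite[Lem.3.1]{GLO},
$$2n\leq\TC_n(X_\Q)\leq\TC_n(X)\leq n\,\cat(X)\leq 2n.$$
If the attaching classes are brackets of length at least three, all rational cup products in positive degrees vanish, and rational zero-divisors give only $\TC(X)\geq2$.
\end{example}

Each of our two main theorems has a hypothesis that comes from the method of proof. We end by asking whether either is needed.

\begin{question}
Does $b_j^{(2)}(G)\neq0$ imply $\TC(G)\geq 2j$ for every countable group $G$?
\end{question}

\begin{question}
Does every simply connected finite complex $X$ have a connective cover of rational category at most $\frac12\TC(X_\Q)$?
\end{question}

\begin{thebibliography}{99}

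\bibitem{AVV} M.~J. Asensio, M. Van den Bergh and F. Van Oystaeyen, \emph{A new algebraic approach to microlocalization of filtered rings}, Trans. Amer. Math. Soc. \textbf{316} (1989).

\bibitem{AL} M. Aubry and J.-M. Lemaire, \emph{Zero divisors in enveloping algebras of graded Lie algebras}, J. Pure Appl. Algebra \textbf{38} (1985).

\bibitem{Br} K.~S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{Co} P.~M. Cohn, \emph{On the embedding of rings in skew fields}, Proc. London Math. Soc. \textbf{11} (1961).

\bibitem{DHS} W. Dicks, D. Herbera and J. S\'anchez, \emph{On a theorem of Ian Hughes about division rings of fractions}, Comm. Algebra \textbf{32} (2004).

\bibitem{Dra} A. Dranishnikov, \emph{On topological complexity of hyperbolic groups}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem{Far} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003).

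\bibitem{FM} M. Farber and S. Mescher, \emph{On the topological complexity of aspherical spaces}, J. Topol. Anal. \textbf{12} (2020).

\bibitem{FO} M. Farber and J. Oprea, \emph{Higher topological complexity of aspherical spaces}, Topology Appl. \textbf{258} (2019).

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Springer, 2001.

\bibitem{Fi} S.~P. Fisher, \emph{On the cohomological dimension of kernels of maps to $\Z$}, arXiv:2403.18758.

\bibitem{FK} S.~P. Fisher and K. Klinge, \emph{Dimension drop in residual chains}, arXiv:2410.08153.

\bibitem{GN} D. Gaboriau and C. No\^us, \emph{On the top-dimensional $\ell^2$-Betti numbers}, arXiv:1909.01633.

\bibitem{GLO} M. Grant, G. Lupton and J. Oprea, \emph{A mapping theorem for topological complexity}, Algebr. Geom. Topol. \textbf{15} (2015); numbering as in arXiv:1312.7166.

\bibitem{GLO2} M. Grant, G. Lupton and J. Oprea, \emph{New lower bounds for the topological complexity of aspherical spaces}, Topology Appl. \textbf{189} (2015).

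\bibitem{Gr} J. Gr\"ater, \emph{Free division rings of fractions of crossed products of groups with Conradian left-orders}, Forum Math. \textbf{32} (2020).

\bibitem{HL} S. Halperin and J.-M. Lemaire, \emph{Suites inertes dans les alg\`ebres de Lie gradu\'ees}, Math. Scand. \textbf{61} (1987).

\bibitem{Hu} I. Hughes, \emph{Division rings of fractions for group rings}, Comm. Pure Appl. Math. \textbf{23} (1970).

\bibitem{JLi} A. Jaikin-Zapirain and M. Linton, \emph{On the coherence of one-relator groups and their group algebras}, arXiv:2303.05976.

\bibitem{JL} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, \emph{The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. \textbf{376} (2020).

\bibitem{JK} E. Jauhari and B. Knudsen, \emph{Motion planning invariants and families of subgroups}, arXiv:2609.30579.

\bibitem{LM} L. Lechuga and A. Murillo, \emph{Topological complexity of formal spaces}, Topology and robotics, Contemp. Math. \textbf{438}, 2007.

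\bibitem{Rud} Yu.~B. Rudyak, \emph{On higher analogs of topological complexity}, Topology Appl. \textbf{157} (2010).

\end{thebibliography}

\end{document}
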